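\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\df}[1]{\emph{#1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\lea}{\stackrel{{}_+}{<}}
\newcommand{\gea}{\stackrel{{}_+}{>}}
\newcommand{\eqa}{\stackrel{{}_+}{=}}
\newcommand{\lem}{\stackrel{{}_*}{<}}
\newcommand{\gem}{\stackrel{{}_*}{>}}
\newcommand{\eqm}{\stackrel{{}_*}{=}}
\renewcommand{\t}{\mathbf{t}}
\renewcommand{\d}{\mathbf{d}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cost}{\operatorname{cost}}
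\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Mutual information as deficiency of independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\'acs asked whether algorithmic mutual information is the deficiency of randomness of a pair with respect to $M\times M$, for a neutral measure $M$. We show that every single neutral measure fails, by a linear amount, and that a suitably distributed random one succeeds: for every pair of strings the error has an exponential tail.

The main tool is a new basis theorem. Every nonempty effectively compact set carries a probability distribution whose samples, used as oracles, change each fixed complexity or randomness deficiency by only $O(1)$ on average.

We obtain a mutual information for points of arbitrary computable metric spaces, expressed through the universal uniform test. It obeys the conservation inequalities, and on random points it agrees with the usual deficiency of independence. A sequence has finite information about itself exactly when it is $K$-trivial. Levin asked about this property, which is known to fail for his definition of 1974. The argument also gives a short new proof of Nies's theorem that $K$-trivial sequences are low for $K$.
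\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem statement}

Let $H$ be prefix complexity and $\m=2^{-H}$. The mutual information of two strings,
\[
 I(a:b)=H(a)+H(b)-H(a,b)=\log\frac{\m(a,b)}{\m(a)\m(b)},
\]
has the form of a randomness deficiency. It seems to measure how strongly the outcome $(a,b)$ refutes the hypothesis that $a$ and $b$ were drawn independently, from a distribution that excludes nothing. Levin \cite{Levin76,Levin84} proposed to take this literally. Information would then be defined for infinite objects as well, and its conservation laws would be those of randomness.

In \cite{Gacs05}, G\'acs developed uniform tests over general spaces, without the side conditions that Levin had imposed. His theory has a universal deficiency $\d_\mu(x)$ and conservation of randomness. Over compact spaces it has \df{neutral} measures, for which every outcome is random. What it lost was the link with information. The following problems remained.

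\begin{enumerate}[\upshape 1.]
\item Is there a neutral measure $M$ with $I(a:b)=\d_{M\times M}(a,b)$, to within a constant? If not, how large is the discrepancy? This is Question~1 of \cite{Gacs05}; see also \cite[Section~4.5.4]{GacsNotes}.

\item The addition theorem of \cite{Gacs05} suggests the quantity
\begin{equation}\label{e.Imunu}
 I_{\mu,\nu}(x:y)=\d_{\mu\times\nu}(x,y)-\d_\mu(x)-\d_\nu(y)
\end{equation}
for computable measures $\mu,\nu$. G\'acs asks how much it depends on them, and whether this approach leads to a general definition of mutual information.

\item A sequence with finite information about itself should be one that contains essentially no information. Levin asked whether these are exactly the $K$-trivial sequences, those with $H(x^{\le n})\le H(n)+O(1)$. For his definition in \cite{Levin74} they are not \cite{HW12}. One would like a definition for which they are.
\end{enumerate}

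\subsection{Content of the paper}

Section~\ref{s.tests} collects three lemmas on tests with a parameter.

Section~\ref{s.fixed} treats a fixed neutral measure. It shows that $\d_{M\times M}$ is mutual information relative to $M$ (Theorem~\ref{t.fixed}). The oracle $M$ is never harmless: on strings of length at most $n$, the difference between $\d_{M\times M}$ and $I$ reaches $n/2-O(\log n)$ in both directions (Theorem~\ref{t.no}).

Section~\ref{s.random} is the core of the paper. Each neutral measure distorts some complexities, but one can choose it at random so that no particular complexity is likely to be distorted. This follows from a basis theorem for arbitrary effectively compact sets (Theorem~\ref{t.basis}). It gives one distribution $\rho_0$ on neutral measures with
\[
 I(a:b)=\int\d_{M\times M}(a,b)\,\rho_0(dM)+O(1)
 \qquad\text{for all }a,b,
\]
and the integrand is concentrated around its mean (Theorem~\ref{t.strings}).

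Section~\ref{s.general} uses this identity to define information between points of any computable metric spaces, compact or not. Theorem~\ref{t.general} proves conservation. It also shows that the new quantity agrees with \eqref{e.Imunu}, up to the logarithms of $\d_\mu(x)$ and $\d_\nu(y)$. Theorem~\ref{t.self} shows that finite self-information, $K$-triviality and lowness for $K$ coincide.

\subsection{Some history}

The conservation inequalities and the first extension of $I$ to infinite sequences are from \cite{Levin74}; detailed proofs are in \cite{Ver19}. Levin's later definitions \cite{Levin76,Levin84,Levin12} express information as a deficiency with respect to a semimeasure, using tests designed for that purpose. He observed in \cite{Levin12} that for what he calls complete sequences, information reduces to a simple expression in terms of finite objects. Our Theorem~\ref{t.fixed} is in the same spirit.

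Hoyrup and Rojas \cite{HR09} showed that the universal uniform test exists over every computable metric space; see \cite{BGHRS} for an exposition. Day and Miller \cite{DM13} proved that neutral measures have no least Turing degree of representation, and that they compute completions of arithmetic. Canel \cite{Canel} is a recent study of them. Levin \cite{LevinForb} showed that such completions carry infinite information about the halting problem. In view of these results, the negative half of our answer is to be expected. The positive half is the main contribution.

For one random sequence, it is known that every nonempty effectively closed class has a member relative to which the sequence stays random \cite{DHMN,RS15}. There the member depends on the sequence. In Theorem~\ref{t.basis}, one distribution serves all sequences, with a uniform bound.

Hirschfeldt and Weber \cite{HW12} constructed a sequence that is not $K$-trivial but has finite self-information in the sense of \cite{Levin74}. Herbert \cite{Herbert} constructed a perfect set of such sequences. The equivalence of $K$-triviality and lowness for $K$ is due to Nies, in part with Hirschfeldt \cite{Nies05}. It was proved by the golden run method, and later again through the solution of the covering problem \cite{BDG14}. Our proof uses neither. One of its steps is Chaitin's argument about trees of bounded width \cite{Chaitin76}. That step is close to an observation which we recall as due to J.~S.~Miller: an oracle of PA degree that is weakly low for $K$ computes every $K$-trivial sequence.

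\subsection{Notation for the paper}

We mostly follow \cite{Gacs05}. Logarithms are binary, and $|r|^+=\max(r,0)$. The signs $\lea,\eqa$ and $\lem,\eqm$ denote inequality and equality up to an additive and a multiplicative constant, respectively. These constants never depend on the neutral measure under discussion. We write $\mu f$ or $\mu^x f(x)$ for $\int f\,d\mu$. Strings, integers and their tuples are identified with natural numbers.

A \df{space} is a computable metric space. Measures are probability measures, except in kernels. The space of infinite binary sequences is $\Omega$, its uniform measure is $\lambda$, and $[\sigma]$ is the set of sequences extending $\sigma$.

A compact set $K$ is \df{effectively compact} if its finite covers by basic balls can be enumerated. In that case $\min_{z\in K}f(z,w)$ is lower semicomputable in $w$ whenever $f$ is lower semicomputable.

For nonnegative functions we use the conventions $0/0=0\cdot\infty=0$ and $c/0=\infty$ for $c>0$. Then a lower semicomputable function divided by a computable one is lower semicomputable.

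\section{Tests with a parameter}\label{s.tests}

Let $z$ range over a space. A \df{test} is a lower semicomputable function $f(\mu,z,x)\ge0$ with $\mu^xf(\mu,z,x)\le1$. There is a test $\t_\mu(x\mid z)$ that dominates every test to within a constant factor \cite{Gacs05,HR09}. We choose it to be at least $1/2$, and put $\d=\log\t$. A point $x$ is \df{random} for $\mu$ if $\d_\mu(x)<\infty$. When the measure is $\lambda$ we omit the subscript.

Similarly, $\m(a\mid z)>0$ is the largest lower semicomputable function with $\sum_a\m(a\mid z)\le1$, and $H(a\mid z)=-\log\m(a\mid z)$. These are functions of the point $z$, not of a name for it.

We will often have a bound on an integral only for certain values of the parameter. The usual trimming argument shows that this is enough.

\begin{lemma}\label{l.local}
Let $f(\mu,z,x)\ge0$ be lower semicomputable. For all integers $k\ge0$ and all $\mu,z$ with $\mu^xf(\mu,z,x)\le2^k$, we have
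\[
 f(\mu,z,x)\lem 2^k(k+2)^2\,\t_\mu(x\mid z).
\]
Likewise, if $f(z,a)\ge0$ is lower semicomputable, then $\sum_af(z,a)\le2^k$ implies $f(z,a)\lem2^k(k+2)^2\m(a\mid z)$. The constants depend only on $f$.
\end{lemma}

\begin{proof}
Write $f=\sum_jf_j$, with a computable sequence of bounded computable functions $f_j\ge0$. The integrals $s_j=\mu^x(f_1+\dots+f_j)$ are computable from $\mu,z$. Put
\[
 f^{(k)}=\sum_jf_j\cdot\min\bigl(1,|2-2^{-k}s_j|^+\bigr).
\]
This function is lower semicomputable, its integral is at most $2^{k+1}$, and it equals $f$ when $\mu^xf\le2^k$. So $\sum_k2^{-k-1}(k+2)^{-2}f^{(k)}$ is a test, which proves the first claim. For the second, use sums in place of integrals, and take each $f_j$ with finite support in $a$.
\end{proof}

\begin{lemma}\label{l.products}
For every lower semicomputable $F(v,y)\ge0$ there are computable sequences of bounded computable functions $g_i,h_i\ge0$ with $F(v,y)\eqm\sum_ig_i(v)h_i(y)$.
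\end{lemma}

\begin{proof}
The sum $\sum_{k\in\mathbb Z}2^k1_{\{F>2^k\}}$ lies between $F$ and $2F$. So it suffices to represent the indicator of an r.e.\ open set $U$, uniformly in $U$. Enumerate products $u_j=\varphi_j(v)\psi_j(y)$ of computable functions with values in $[0,1]$, such that each $u_j$ vanishes outside $U$ and the sets $\{u_j=1\}$ cover $U$. Then
\[
 1_U=\sum_ju_j\prod_{l<j}(1-u_l).
\]
Since $1-\varphi\psi=(1-\varphi)+\varphi(1-\psi)$, each term expands into a finite sum of nonnegative products.
\end{proof}

A \df{kernel} $\Lambda$ assigns to each $x$ in a subset $D$ of a space a measure $\Lambda_x$, of total mass at most $1$, on another space. We call it \df{semicomputable} if for every lower semicomputable $f(w,x')\ge0$, the function $\Lambda_x^{x'}f(w,x')$ agrees for $x\in D$ with a lower semicomputable function of $(w,x)$. Examples are the computable probability kernels of \cite{Gacs05}, partial computable maps, and the kernel $x\mapsto\m(\cdot\mid x)$.

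\begin{lemma}\label{l.kernel}
For a semicomputable kernel and $x\in D$, we have $\Lambda_x^{x'}\m(a\mid x',z)\lem\m(a\mid x,z)$.
\end{lemma}

\begin{proof}
The sum of the left side over $a$ is at most $1$. Apply Lemma~\ref{l.local}.
\end{proof}

\section{A fixed neutral measure}\label{s.fixed}

\subsection{Neutral measures as oracles}

Let $X$ be one of the following spaces: the one-point compactification $\overline\bbN$, the space $\Omega$, or the Hilbert cube $Q=[0,1]^\omega$. In each of them we can fix a computable sequence of points $p_a$, and of functions $\varphi_a:X\to[0,1]$, such that $\varphi_a(p_a)=1$ and $\varphi_a\varphi_b=0$ for $a\ne b$. Put
\[
 M(a)=M\varphi_a .
\]
We identify $a$ with $p_a$. By Lemma~\ref{l.kernel}, this changes conditional complexities only by a constant. For $X=\overline\bbN$, which is the setting of G\'acs's question, we take $p_a=a$, and $M(a)$ is the mass of $a$.

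A measure $M$ on $X$ is \df{neutral} if $\t_M(x)\le1$ for all $x\in X$. Levin's theorem, proved in \cite[Section~5]{Gacs05}, says that the set $\cN$ of neutral measures is nonempty. The space of all measures on $X$ is complete and has computable finite nets, so it is effectively compact. The complement of $\cN$ is r.e.\ open. Hence $\cN$ is effectively compact.

\begin{lemma}\label{l.code}
For neutral $M$ we have $M(a)\eqm\m(a\mid M)$.
\end{lemma}

\begin{proof}
The function $M(a)$ is computable from $(a,M)$ and has sum at most $1$, which gives $\lem$. The function $\sum_a\m(a\mid M)\varphi_a(x)/M(a)$ is a test. By neutrality it is bounded, and its value at $p_a$ gives $\gem$.
\end{proof}

Thus, relative to a neutral measure, complexity is computable to within a constant.

\subsection{Deficiency of independence}

For points $x,y$ of arbitrary spaces, put
\begin{equation}\label{e.S}
 S_M(x,y)=\sum_a\frac{\m(a\mid x,M)\,\m(a\mid y,M)}{M(a)} .
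\end{equation}
This function is lower semicomputable in $(M,x,y)$. Its term with $a=0$ shows that $S_M\gem1$.

\begin{lemma}\label{l.product}
Let $M$ be neutral, and let each of $\mu,\nu$ be either a computable measure or $M$ itself. Suppose that the integers $k=\lceil|\d_\mu(x\mid M)|^+\rceil$ and $l=\lceil|\d_\nu(y\mid M)|^+\rceil$ are finite, and put
\[
 R=\t_\mu(x\mid M)\,\t_\nu(y\mid M)\,S_M(x,y).
\]
Then
\[
 R\lem\t_{\mu\times\nu}(x,y\mid M)\lem(k+2)^2(l+2)^2R .
\]
The constants depend on the computable measures involved.
\end{lemma}

\begin{proof}
Let $u(a)=\mu^x\bigl(\t_\mu(x\mid M)\m(a\mid x,M)\bigr)$, and define $v(a)$ in the same way from $\nu$. Both are lower semicomputable given $M$, and have sum at most $1$. So $u(a)\lem M(a)$ by Lemma~\ref{l.code}. The integral of $R$ with respect to $\mu\times\nu$ is therefore
\[
 \sum_a\frac{u(a)v(a)}{M(a)}\lem1 .
\]
Lemma~\ref{l.local} now gives the first inequality.

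For the second, use Lemma~\ref{l.products} to write
\[
 \t_{\mu\times\nu}(x,y\mid M)\eqm\sum_ig_i(M,x)h_i(y).
\]
The numbers $A_i=\mu^xg_i(M,x)$ and $B_i=\nu h_i$ are computable from $M$, and $\sum_iA_iB_i\lem1$. Hence $A_iB_i\lem\m(i\mid M)$. Put
\[
 u_i(x)=\m(i\mid M)\frac{g_i(M,x)}{A_i},\qquad
 v_i(y)=\m(i\mid M)\frac{h_i(y)}{B_i}.
\]
The sum $\sum_iu_i$ is lower semicomputable and has $\mu$-integral at most $1$. So $\sum_iu_i(x)\lem2^k$. The second part of Lemma~\ref{l.local}, with parameter $(x,M)$, gives
\[
 u_i(x)\lem2^k(k+2)^2\m(i\mid x,M),
\]
and similarly for $v_i(y)$. In particular these values are finite, so $g_i(M,x)h_i(y)=0$ if $A_iB_i=0$. In all cases,
\[
 g_i(M,x)h_i(y)=\frac{u_i(x)v_i(y)A_iB_i}{\m(i\mid M)^2}\lem\frac{u_i(x)v_i(y)}{M(i)} .
\]
Sum over $i$, and use $2^k\lem\t_\mu(x\mid M)$ and $2^l\lem\t_\nu(y\mid M)$.
\end{proof}

\begin{theorem}\label{t.fixed}
For neutral $M$ and all $x,y\in X$,
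\begin{equation}\label{e.fixed}
 \d_{M\times M}(x,y)\eqa\log S_M(x,y)\eqa\d_M(x\mid y)\eqa\d_M(y\mid x).
\end{equation}
For strings $a,b$,
\begin{align}
 \d_{M\times M}(a,b)&\eqa H(a\mid M)+H(b\mid M)-H(a,b\mid M),\label{e.fixed-strings}\\
 H(a,b\mid M)&\eqa H(a\mid M)+H(b\mid a,M).\label{e.chain}
\end{align}
\end{theorem}

\begin{proof}
The measure $M$ is computable from $M\times M$, so adding it as a condition changes neither $\t_M$ nor $\t_{M\times M}$. The first equality of \eqref{e.fixed} is then Lemma~\ref{l.product} with $\mu=\nu=M$, where $k$ and $l$ are bounded by neutrality.

The function $\t_M(x\mid y)$ has integral at most $1$ with respect to $M\times M$, so it is $\lem\t_{M\times M}(x,y)$. Conversely, $y\mapsto M^x\t_{M\times M}(x,y)$ is a test for $M$, hence bounded. Lemma~\ref{l.local} gives $\t_{M\times M}(x,y)\lem\t_M(x\mid y)$. The last equality follows by symmetry.

The function $b\mapsto\m(a,b\mid M)/M(a)$ is lower semicomputable given $(a,M)$, and its sum is bounded by Lemma~\ref{l.code}. Therefore
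\begin{equation}\label{e.cond}
 \m(b\mid a,M)\gem\m(a,b\mid M)/M(a).
\end{equation}
The reverse inequality holds because $M(a)\m(b\mid a,M)$ has sum at most $1$ over $(a,b)$. This proves \eqref{e.chain}.

By \eqref{e.cond} and its symmetric version, the term of $S_M(a,b)$ indexed by the pair $(a,b)$ is $\gem\m(a,b\mid M)/(M(a)M(b))$. For the opposite bound, note that $\sum_aM(a)\m(c\mid a,M)\lem\m(c\mid M)\lem M(c)$. It follows that
\[
 \sum_{a,b}M(a)M(b)S_M(a,b)\lem\sum_cM(c)\le1 .
\]
Hence $M(a)M(b)S_M(a,b)\lem\m(a,b\mid M)$, and \eqref{e.fixed-strings} follows.
\end{proof}

\subsection{No single measure is enough}

\begin{theorem}\label{t.no}
For every neutral $M$ and every $n\ge2$, each of the differences
\[
 I(a:b)-\d_{M\times M}(a,b),\qquad \d_{M\times M}(a,b)-I(a:b)
\]
is at least $n/2-O(\log n)$ for some strings $a,b$ of length at most $n$.
\end{theorem}

\begin{proof}
Let $D$ be the maximum of $H(u)-H(u\mid M)$ over $|u|\le n$. We first show
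\begin{equation}\label{e.D}
 D\ge n/2-O(\log n).
\end{equation}
By Lemma~\ref{l.code}, there is an integer $k\ge0$ with $k\eqa D$ and $M(u)<2^k\m(u)$ for all $|u|\le n$. Let $H_s(u)$ be the length of a shortest program that prints $u$ within $s$ steps. Call $s$ \df{late} if $M(u)<2^{k-H_s(u)}$ for all $u$ of length $n$. Late numbers exist, every number above a late one is late, and lateness is an r.e.\ open condition on $M$.

For late $s$, let $u$ be the first string of length $n$ with $H_s(u)\ge n$. Then $\m(u)\lem M(u)<2^{k-n}$, while $H(u)\le H(s)+O(\log n)$. Consequently
\[
 H(s)\ge n-k-O(\log n).
\]
Put $j=n-k-\lceil C\log n\rceil$, with $C$ a large constant. If $j\le0$, then \eqref{e.D} holds. Otherwise, the running time of a halting program shorter than $j$ has complexity $\lea j$, so it is not late. Thus every late $s$ exceeds all these running times.

It follows that the first string $v$ of length $j$ with $H_s(v)\ge j$ is the same for all late $s$, and that $H(v)\ge j$. Searching for a late $s$ and applying Lemma~\ref{l.local}, we get $H(v\mid M,n,k)=O(1)$, and so $H(v\mid M)=O(\log n)$. Hence $D\ge j-O(\log n)=n-D-O(\log n)$, which is \eqref{e.D}.

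Now let $v$ be a string attaining $D$, of length $\ell\le n$. By \eqref{e.fixed-strings}, $I(v:v)-\d_{M\times M}(v,v)\eqa D$. This handles the first difference.

For the second, choose $a$ of length $\ell$ such that, with $b$ the bitwise sum of $a$ and $v$, the three numbers $H(a\mid M)$, $H(b\mid M)$ and $H(a\mid v,H(v))$ are at least $\ell-2$. Each requirement excludes at most a quarter of the strings, so such an $a$ exists. The addition theorem for $H$ gives $H(a,b)\gea H(v)+\ell$, while $H(a,b\mid M)\le H(v\mid M)+\ell+O(\log n)$. Therefore
\[
 I(a:b)\le\ell-H(v)+O(\log n),\qquad
 \d_{M\times M}(a,b)\ge\ell-H(v\mid M)-O(\log n).
\]
The difference is at least $D-O(\log n)$.
\end{proof}

\section{A random neutral measure}\label{s.random}

\subsection{A basis theorem}

An oracle can only increase deficiencies: $\d(\xi\mid z)\gea\d(\xi)$. The next theorem provides a random oracle that is unlikely to increase any given one by much.

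\begin{theorem}\label{t.basis}
Let $K$ be a nonempty effectively compact set. There are a measure $\rho$ on $K$ and a constant $C$ such that for every random $\xi\in\Omega$,
\begin{equation}\label{e.basis}
 \rho^z\sqrt{\frac{\t(\xi\mid z)}{\t(\xi)}}\le C .
\end{equation}
\end{theorem}

\begin{proof}
We show that no finite weighted family of sequences is substantially exposed by all oracles in $K$ at once. If one were, this could be discovered without an oracle, and turned into a test. A minimax argument then produces $\rho$.

\smallskip
1. \emph{Certificates.}
Put $\tau(\sigma,z)=\min_{\xi\in[\sigma]}\t(\xi\mid z)$. This function is lower semicomputable. A \df{certificate} is a finite list of triples $(\sigma_j,w_j,\gamma_j)$, in which the strings $\sigma_j$ are pairwise incompatible, the $w_j,\gamma_j$ are positive rationals, $\sum_jw_j=1$, and
\begin{equation}\label{e.cert}
 \sum_jw_j\sqrt{\tau(\sigma_j,z)/\gamma_j}>2\qquad\text{for all }z\in K.
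\end{equation}
Since $K$ is effectively compact, the certificates can be enumerated.

\smallskip
2. \emph{There is a test $g$ such that every certificate has an index $j$ with $g\ge\gamma_j$ on $[\sigma_j]$.}
Start with $g=0$, and treat the certificates in turn. At each stage, $g$ has rational values and depends on finitely many bits. Given a certificate, compute
\[
 D_j=\int_{[\sigma_j]}|\gamma_j-g|^+\,d\lambda,\qquad \eta=\min_jD_j/w_j .
\]
If $\eta=0$, the requirement already holds. Otherwise, on each $[\sigma_j]$, add to $g$ the function $(\eta w_j/D_j)|\gamma_j-g|^+$. Call the result $g'$. For an index attaining the minimum, we have $g'\ge\gamma_j$ on $[\sigma_j]$. The integral of $g$ has grown by $\eta w_j$ on $[\sigma_j]$, and by $\eta$ in total.

To bound the total growth, fix any $z\in K$ and consider
\[
 \Phi(g)=\int\sqrt{\t(\xi\mid z)\,g(\xi)}\,\lambda(d\xi).
\]
At the points of $[\sigma_j]$ where $g$ was raised, we have $g'\le\gamma_j$, and hence $\sqrt{g'}-\sqrt g\ge(g'-g)/(2\sqrt{\gamma_j})$. By \eqref{e.cert},
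\[
 \Phi(g')-\Phi(g)\ge\sum_j\frac{\eta w_j}{2}\sqrt{\tau(\sigma_j,z)/\gamma_j}\ge\eta .
\]
So $\lambda g\le\Phi(g)$ at every stage. The Cauchy--Schwarz inequality gives $\Phi(g)\le\sqrt{\lambda g}$. Therefore $\lambda g\le1$ at every stage, and the limit is a test. Fix $c$ such that this limit satisfies $g\le c\,\t$, and put $C=2\sqrt{2c}$.

\smallskip
3. \emph{For distinct random $\xi_1,\dots,\xi_r$ and positive rational weights $w_j$ of sum $1$, some $z\in K$ satisfies}
\begin{equation}\label{e.finite}
 \sum_jw_j\sqrt{\t(\xi_j\mid z)/\t(\xi_j)}\le C .
\end{equation}
Suppose not, and choose rationals $\gamma_j$ with $c\,\t(\xi_j)<\gamma_j<2c\,\t(\xi_j)$. Then $\sum_jw_j\sqrt{\t(\xi_j\mid z)/\gamma_j}>2$ for all $z\in K$. By lower semicontinuity, $\tau(\xi_j^{\le n},z)$ increases to $\t(\xi_j\mid z)$ as $n$ grows. So the open sets
\[
 \Bigl\{z:\sum_jw_j\sqrt{\tau(\xi_j^{\le n},z)/\gamma_j}>2\Bigr\}
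\]
increase with $n$ and cover $K$. By compactness, $(\xi_j^{\le n},w_j,\gamma_j)_j$ is a certificate for large $n$. Step~2 gives $g(\xi_j)\ge\gamma_j>c\,\t(\xi_j)$ for some $j$, a contradiction.

\smallskip
4. \emph{The measure.}
For random $\xi$, let $F_\xi(z)=\sqrt{\t(\xi\mid z)/\t(\xi)}$. For each such $\xi$ and each continuous $f$ on $K$ with $0\le f\le F_\xi$, consider the closed set $\{\rho:\rho f\le C\}$ in the compact space of measures on $K$.

We claim that finitely many of these sets always intersect. Taking maxima, we may assume that they come from functions $f_j\le F_{\xi_j}$ with distinct $\xi_1,\dots,\xi_r$. If they do not intersect, the compact convex set of vectors $(\rho f_1,\dots,\rho f_r)$ misses $(-\infty,C]^r$. A separating hyperplane gives weights $w_j\ge0$ of sum $1$ with $\min_{z\in K}\sum_jw_jf_j(z)>C$. The $f_j$ are bounded, so the weights can be made positive and rational. This contradicts \eqref{e.finite}.

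Hence some $\rho$ lies in all the sets. Each $F_\xi$ is an increasing limit of nonnegative continuous functions, so $\rho F_\xi\le C$ by monotone convergence.
\end{proof}

The same $\rho$ works for every computable measure, because each of them is an image of $\lambda$.

\begin{lemma}\label{l.transfer}
Let $\mu$ be a computable measure on a space. For every $y$ that is random for $\mu$, there is a random $\xi\in\Omega$ such that for all $z$,
\[
 \d_\mu(y\mid z)-\d_\mu(y)\lea\d(\xi\mid z)-\d(\xi).
\]
The constant does not depend on $y$ or $z$. In particular, for every string $a$ there is a random $\xi$ with $H(a)-H(a\mid z)\lea\d(\xi\mid z)-\d(\xi)$ for all $z$.
\end{lemma}

\begin{proof}
We use the standard fact that $\mu$ is the image of $\lambda$ under a map $\pi$ that is computable on an effective $G_\delta$ set of measure $1$. (See \cite{ZL70} for sequences, and \cite{HR09} for the reduction of general spaces to sequences.) Such a set contains all random sequences. Lemma~\ref{l.local} gives
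\[
 \t_\mu(\pi(\xi)\mid z)\lem\t(\xi\mid z).
\]
Let $h(y)=\inf\{\t(\xi):\pi(\xi)=y\}$. For rational $r$, the set $\{h\le r\}$ is the image under $\pi$ of the effectively compact set $\{\t\le r\}$. So $h$ is lower semicomputable. Moreover $\mu h\le\lambda\t\le1$, whence $h\lem\t_\mu$. Thus $y$ has a preimage $\xi$ with $\t(\xi)\lem\t_\mu(y)$, as required.

For the last statement take $\mu(a)=2^{-a-1}$ on $\bbN$, for which $\t_\mu(a\mid z)\eqm\m(a\mid z)/\mu(a)$.
\end{proof}

\subsection{The information between two strings}

From now on, $\rho_0$ is a measure given by Theorem~\ref{t.basis} for $K=\cN$. By Lemma~\ref{l.transfer},
\begin{equation}\label{e.moment}
 \rho_0^M\sqrt{\m(a\mid M)/\m(a)}\lem1\qquad\text{for all }a.
\end{equation}

\begin{theorem}\label{t.strings}
For all strings $a,b$ and all $k\ge0$,
\[
 \rho_0\{M:|\d_{M\times M}(a,b)-I(a:b)|>k\}\lem2^{-k/4}.
\]
In particular, $I(a:b)\eqa\rho_0^M\d_{M\times M}(a,b)$.
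\end{theorem}

\begin{proof}
Put $\Delta(a)=H(a)-H(a\mid M)$. It is bounded below by a constant. By \eqref{e.moment}, it exceeds $k$ with probability $\lem2^{-k/2}$. Equation~\eqref{e.fixed-strings} says that
\begin{equation}\label{e.Delta}
 \d_{M\times M}(a,b)-I(a:b)\eqa\Delta(a,b)-\Delta(a)-\Delta(b).
\end{equation}
If the left side exceeds $k$ in absolute value, then one of the three quantities on the right exceeds $k/2-O(1)$.
\end{proof}

\begin{remark}
In the same way, Lemma~\ref{l.code} and \eqref{e.chain} give
\[
 H(a)\eqa\rho_0^M\bigl(-\log M(a)\bigr),\qquad
 H(b\mid a,H(a))\eqa\rho_0^MH(b\mid a,M).
\]
The measure $\rho_0$ is not computable. Otherwise $a\mapsto\rho_0^MM(a)$ would be a computable semimeasure dominating $\m$.
\end{remark}

\section{Information in general spaces}\label{s.general}

\subsection{Definition and basic properties}

We now take $X=Q$. A space with dense sequence $(\alpha_n)$ embeds in $Q$ by the map $x\mapsto(\min(1,\dist(x,\alpha_n)))_n$. The map is computable, and so is its inverse on the image. By Lemma~\ref{l.kernel}, the embedding changes $S_M$ only by a constant factor. So we may regard all points as points of $Q$, and then $\log S_M\eqa\d_{M\times M}$ by Theorem~\ref{t.fixed}.

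We charge a distribution of neutral measures for the amount by which it disturbs randomness.

\begin{definition}
For a measure $\rho$ on $\cN$, let
\[
 \cost(\rho)=\sup_\xi\,\rho^M\,|\d(\xi\mid M)-\d(\xi)|^+,
\]
where $\xi$ ranges over the random sequences. The \df{mutual information} of the points $x,y$ is
\[
 \bI(x:y)=\inf_\rho\bigl(\rho^M\d_{M\times M}(x,y)+3\cost(\rho)\bigr).
\]
\end{definition}

Theorem~\ref{t.basis} implies $\cost(\rho_0)<\infty$. Any constant larger than $2$ could replace $3$ in what follows. By Lemma~\ref{l.transfer}, for computable $\mu$, for $y$ random for $\mu$, and for strings $a$,
\begin{equation}\label{e.cost}
 \rho^M|\d_\mu(y\mid M)-\d_\mu(y)|^+\lea\cost(\rho),\qquad
 \rho^M|H(a)-H(a\mid M)|^+\lea\cost(\rho),
\end{equation}
with constants independent of $\rho$.

\begin{theorem}\label{t.general}
The function $\bI$ is bounded below, lower semicontinuous, and symmetric to within a constant. It also has the following properties.
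\begin{enumerate}[\upshape (a)]
\item For strings, $\bI(a:b)\eqa I(a:b)$.

\item For every semicomputable kernel $\Lambda$, all $x$ in its domain and all $y$,
\[
 \Lambda_x^{x'}\,2^{\bI(x':y)}\lem2^{\bI(x:y)} .
\]
In particular, $\bI(h(x):y)\lea\bI(x:y)$ for a partial computable map $h$ defined at $x$.

\item Let $x,y$ be random for the computable measures $\mu,\nu$, respectively. Then
\[
 \bI(x:y)\lea I_{\mu,\nu}(x:y)\lea\bI(x:y)+L,
\]
where $L=2\log(2+|\d_\mu(x)|^+)+2\log(2+|\d_\nu(y)|^+)$. The constants depend only on $\mu,\nu$.
\end{enumerate}
\end{theorem}

\begin{proof}
The lower bound and the symmetry come from those of $\log S_M$. The expression under the infimum is lower semicontinuous in $(\rho,x,y)$, and $\rho$ ranges over a compact space. Hence $\bI$ is lower semicontinuous.

(a) Taking $\rho=\rho_0$ gives $\lea$, by Theorem~\ref{t.strings}. For arbitrary $\rho$, equations \eqref{e.Delta} and \eqref{e.cost} give
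\[
 \rho^M\d_{M\times M}(a,b)\gea I(a:b)-2\cost(\rho),
\]
and this implies $\gea$.

(b) Lemma~\ref{l.kernel} and \eqref{e.S} show that $\Lambda_x^{x'}S_M(x',y)\lem S_M(x,y)$ for each neutral $M$. Assume $\bI(x:y)<\infty$, and choose $\rho$ within $1$ of the infimum for $(x,y)$. Then $S_M(x,y)$ is finite for $\rho$-almost all $M$. Using the same $\rho$ for $(x',y)$ and applying Jensen's inequality, we get
\[
 2^{\bI(x':y)}\lem2^{\bI(x:y)}\,\rho^M\frac{S_M(x',y)}{S_M(x,y)} .
\]
Integrate with respect to $\Lambda_x$, and exchange the two integrals.

(c) Let $\rho$ have finite cost $c$. By \eqref{e.cost}, the integers $k,l$ of Lemma~\ref{l.product} are finite for $\rho$-almost all $M$. Put
\[
 J_M=\d_{\mu\times\nu}(x,y\mid M)-\d_\mu(x\mid M)-\d_\nu(y\mid M).
\]
That lemma gives
\begin{equation}\label{e.JM}
 \log S_M(x,y)\lea J_M\lea\log S_M(x,y)+2\log(k+2)+2\log(l+2).
\end{equation}
If $(x,y)$ is not random for $\mu\times\nu$, then $J_M=\infty$ almost surely. So $\bI(x:y)$ and $I_{\mu,\nu}(x:y)$ are both infinite.

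Otherwise, apply \eqref{e.cost} to $\mu$, $\nu$ and $\mu\times\nu$. Since a condition lowers a deficiency by at most a constant, we obtain
\[
 I_{\mu,\nu}(x:y)-2c\lea\rho^MJ_M\lea I_{\mu,\nu}(x:y)+c .
\]
With $\rho=\rho_0$, this and \eqref{e.JM} prove the first inequality of (c).

For the second, note that $\rho^Mk\lea|\d_\mu(x)|^++c$, and similarly for $l$. By concavity, the last two terms of \eqref{e.JM} have total mean $\lea L+4\log(1+c)\lea L+c$. Therefore
\[
 I_{\mu,\nu}(x:y)\lea\rho^M\log S_M(x,y)+3c+L .
\]
Take the infimum over $\rho$.
\end{proof}

Part (c) answers the second problem of the introduction. The measures $\mu,\nu$ affect \eqref{e.Imunu} only through constants and the logarithms of the two individual deficiencies.

\begin{remark}
In view of \eqref{e.fixed}, the inequality for fixed $M$ in the proof of (b) reads $\Lambda_x^{x'}\t_M(y\mid x')\lem\t_M(y\mid x)$. This is a conservation law for randomness: it holds because its left side is a test for $y$, given $x$.
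\end{remark}

\begin{corollary}\label{c.bounds}
Levin's quantity from \cite{Levin74} is a lower bound for $\bI$:
\[
 \log\sum_{a,b}\m(a\mid x)\,\m(b\mid y)\,2^{I(a:b)}\lea\bI(x:y).
\]
If $x=h_1(\xi)$ and $y=h_2(\zeta)$ for partial computable maps $h_1,h_2$ on $\Omega$, then $\bI(x:y)\lea\d_{\lambda\times\lambda}(\xi,\zeta)$, with a constant depending on the maps.
\end{corollary}

\begin{proof}
For the first claim, apply (b) in each argument with the kernel $x\mapsto\m(\cdot\mid x)$, and then use (a). For the second, apply (b) to $h_1,h_2$, and then use (c).
\end{proof}

\subsection{Self-information}

\begin{theorem}\label{t.self}
For $x\in\Omega$, the following are equivalent.
\begin{enumerate}[\upshape (i)]
\item $x$ is $K$-trivial: $H(x^{\le n})\lea H(n)$.
\item $\bI(x:y)$ is bounded over all $y\in Q$.
\item $\bI(x:x)<\infty$.
\item $x$ is low for $K$: $H(a\mid x)\gea H(a)$.
\end{enumerate}
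\end{theorem}

\begin{proof}
In this proof the constants may depend on $x$. Clearly (ii) implies (iii). Also (iv) implies (i), since $H(x^{\le n}\mid x)\lea H(n)$.

\smallskip
\emph{From \textup{(i)} to \textup{(ii)}.}
Let $P_M(n)=\sum_{|u|=n}M(u)$. This is computable from $(n,M)$, and $P_M(n)\lem\m(n\mid M)$. Call $n$ \df{good} for $M$ if
\[
 P_M(n)<2^k\m(n).
\]
This is an r.e.\ open condition on $M$. By \eqref{e.moment}, we can fix $k$ so that each $n$ is good with $\rho_0$-probability at least $1/2$. Then the set $G$ of neutral measures with infinitely many good $n$ has $\rho_0(G)\ge1/2$.

For neutral $M$, Lemma~\ref{l.code} and (i) give $M(x^{\le n})\gem\m(x^{\le n})\gem\m(n)$. So there is a rational $\varepsilon>0$, independent of $M$, such that $x$ belongs to
\[
 \cT_M=\{\zeta\in\Omega:M(\zeta^{\le n})\ge\varepsilon P_M(n)\text{ for all good }n\}.
\]
The condition $\zeta\notin\cT_M$ is r.e.\ open in $(M,\zeta)$. At a good length, at most $1/\varepsilon$ strings satisfy the inequality in this definition. Hence $\cT_M$ is finite for $M\in G$, and some prefix of $x$ isolates $x$ in it.

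There are only countably many prefixes. So for one of them, say $\sigma$, the Borel set
\[
 E=\{M\in\cN:\cT_M\cap[\sigma]=\{x\}\}
\]
has $\rho_0(E)>0$. By compactness of $\Omega$, the function
\[
 f(M,a)=\inf\{\m(a\mid\zeta,M):\zeta\in\cT_M\cap[\sigma]\}
\]
is lower semicomputable. For $M\in E$ it equals $\m(a\mid x,M)$. Lemmas~\ref{l.local} and~\ref{l.code} therefore give
\begin{equation}\label{e.onE}
 \m(a\mid x,M)\lem\m(a\mid M)\lem M(a)\qquad(M\in E).
\end{equation}
By \eqref{e.S}, we get $S_M(x,y)\lem1$ for all $M\in E$ and all $y$. The measure $\rho_0$ conditioned on $E$ has cost at most $\cost(\rho_0)/\rho_0(E)$. Using it in the definition of $\bI$ proves (ii).

\smallskip
\emph{From \textup{(iii)} to \textup{(iv)}.}
There is a $\rho$ of finite cost with $\t_{M\times M}(x,x)<\infty$ for $\rho$-almost all $M$. We claim that $x$ is an atom of every such $M$.

For $u,v\in Q$, let $r_M(u,v)$ be the $M$-measure of the closed ball with center $u$ and radius $\dist(u,v)$. This function is upper semicomputable in $(M,u,v)$. For fixed $u$, the set $\{v:r_M(u,v)<2^{-j}\}$ is a union of concentric closed balls, each of measure less than $2^{-j}$. So its measure is at most $2^{-j}$. Consequently
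\[
 \sum_{j\ge1}1_{\{r_M(u,v)<2^{-j}\}}
\]
is lower semicomputable, with integral at most $1$ with respect to $M\times M$. If $M(\{x\})=0$, its value at $(x,x)$ is infinite. This proves the claim.

Choose $\delta>0$ such that $M(\{x\})>\delta$ with $\rho$-probability more than $\delta$. For these $M$,
\[
 \delta\,\m(a\mid x)\lem\delta\,\m(a\mid x,M)\le M^u\m(a\mid u,M)\lem\m(a\mid M).
\]
Thus $H(a)-H(a\mid x)\lea|H(a)-H(a\mid M)|^+$ on a set of measures of probability more than $\delta$, and this set does not depend on $a$. By \eqref{e.cost}, the mean of the right side over this set is bounded independently of $a$. This gives (iv).
\end{proof}

\begin{remark}
The implication from (i) to (iv) is the theorem of \cite{Nies05}, and it was not used above. It can be read off without mentioning $\bI$. By \eqref{e.onE} and \eqref{e.moment},
\[
 \rho_0(E)\sqrt{\m(a\mid x)/\m(a)}\lem\rho_0^M\sqrt{\m(a\mid M)/\m(a)}\lem1 .
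\]
Also, Theorem~\ref{t.self} and \cite{HW12} show that the lower bound in Corollary~\ref{c.bounds} can be finite while $\bI$ is infinite.
\end{remark}

\section{Conclusion}

The universal uniform test needs no extra conditions in order to express mutual information. It is enough to choose the neutral measure at random, and by Theorem~\ref{t.no} no fixed choice would do.

Two questions are left open. For strings, and up to the error $L$ for random points, the single distribution $\rho_0$ attains the infimum that defines $\bI$. We do not know whether one distribution does so for all pairs of points. Nor have we determined how $\bI$ compares with Levin's semimeasure definitions \cite{Levin84,Levin12} on arbitrary sequences.

\end{document}
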